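# A short proof of the geometric Littlewood–Richardson rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vakil's geometric Littlewood–Richardson rule says that, at each step of a certain specialization of two flags, a checkerboard variety in the Grassmannian breaks into one or two checkerboard varieties, each with multiplicity one. We give an elementary proof over any field. The conditions on a $k$-plane are read as linear conditions on the rows of an $n\times k$ matrix. The total space of each degeneration then becomes a single hypersurface $f=tg$ in a vector bundle. The components of the limit and their multiplicities come from one identity, $f=-xy$.

## 1. Introduction

### Previous proofs

Vakil [V] proves the rule by lifting each degeneration to Bott–Samelson varieties attached to planar posets. An inductive dimension estimate gives a list of candidate limit components, indexed by sets of "good quadrilaterals". A case analysis shows that all but one or two are contracted in the Grassmannian, and separate local calculations give the multiplicities. He also sketches a second proof, which assumes the puzzle rule for the Littlewood–Richardson coefficients.

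Knutson [K1, K2] gave a different proof by identifying Vakil's varieties with interval positroid varieties. It rests on the theory of positroid varieties [KLS], including the reducedness of their intersections. It proves more: the limits are reduced schemes, and the rule extends to equivariant $K$-theory.

Coskun [C, CV] simplifies the geometry by changing the order of degeneration, and so obtains a different rule. Leykin, Martín del Campo, Sottile, Vakil and Verschelde [LMSVV] write Vakil's degenerations in coordinates, taking his theorem as input.

### What is new

We prove Vakil's theorem in its final, universal form, as an equality of cycles over any field. We do not reprove Knutson's scheme-theoretic refinement, which was a conjecture in [V].

The new ingredient is a birational model of the degeneration whose special fibre has at most two components from the start. There is no list of candidates to prune, no induction, and no dimension formula for checkerboard varieties. Positroid theory and other Littlewood–Richardson rules are not used. One chart on an ordinary Schubert variety (Lemma 4) accounts for the two moves and their multiplicities.

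Computing the divisor on a birational model and pushing it forward is Vakil's strategy, as is contracting a component by moving in a pencil. Describing the varieties by spanning vectors is standard [C, LMSVV]. Viewing the family as a pencil of divisors on one larger variety parallels Knutson's "sweep" [K1].

Apart from basic facts about dimension and cycles, we use three standard results.

* Two filtrations of a finite-dimensional vector space have a common adapted basis.
* Schubert varieties in a Grassmannian are irreducible, of the usual dimension.
* If $\pi$ is a proper birational morphism of varieties and $t$ is a nonzero rational function, then $\pi_*[\operatorname{div}t]=[\operatorname{div}t]$ [F, Prop. 1.4].

## 2. The theorem

Let $G=G(k,K^n)$. All varieties in the theorem are defined over the prime field, and an equality of cycles may be checked after extending the field. So we assume that $K$ is algebraically closed.

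### Checkers

The square $(i,j)$ of an $n\times n$ board lies in row $i$ (from the top) and column $j$ (from the left). A *configuration* is a set of squares in distinct rows and distinct columns.

A pair of complete flags $(M,F)$ has *position* $\bullet$, a configuration of $n$ black checkers, if $\dim M_i\cap F_j$ is always the number of black checkers weakly northwest of $(i,j)$. These pairs form a $GL_n$-orbit $X_\bullet$.

A square is *happy* if there is a black checker weakly above it in its column and one weakly to its left in its row. Let $\circ$ be a configuration of $k$ white checkers on happy squares. Let $Y_\circ(M,F)\subset G$ be the set of $V$ such that $\dim V\cap M_i\cap F_j$ is always the number of white checkers weakly northwest of $(i,j)$. Put
$$X_{\circ\bullet}=\{(V,M,F)\in G\times X_\bullet : V\in Y_\circ(M,F)\}.$$
Write $\overline Y_\circ$ and $\overline X_{\circ\bullet}$ for the closures in $G$ and $G\times X_\bullet$.

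### Black moves

The steps of the specialization are indexed by $c=2,\dots,n$ and, for each $c$, by $r=n-c+1,\dots,n-1$. Fix a step, and put $p=n-c$ and $s=r-p$. In the position $\bullet$ before the step, the black checker of row $i$ is in column
$$n+1-i\ \ (i\le p),\qquad i-p\ \ (p<i<r),\qquad c\ \ (i=r),\qquad i-p-1\ \ (i>r).$$
The next position $\bullet'$ replaces $(r,c),(r+1,s)$ by $(r+1,c),(r,s)$. The steps lead from opposite flags to equal flags.

The happy squares for $\bullet$ are the black squares in columns $<c$, the squares $(i,c)$ with $i\ge r$, and the squares $(i,j)$ with $j>c$ and $i+j>n$. For $\bullet'$, delete $(r,c)$ and $(r+1,s)$ from this list and add $(r,s)$.

### White moves

Call a white checker *left* if its column is $<c$, and *right* otherwise. A happy configuration $\circ$ is *mid-sort* if the rows of the right checkers decrease as their columns increase. (The rows of the left checkers increase automatically, since these checkers sit on black squares.)

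Let $w=(r,d)$ be the white checker in row $r$, if there is one; it is a right checker. Let $w'=(q,d')$ be the highest left checker below row $r$, if there is one. When both exist, a *blocker* is a white checker in a row strictly between $r$ and $q$. There are two moves.

* **Stay** leaves the white checkers in place. It is allowed unless $w$ and $w'$ both exist and either $d=c$ or $q=r+1$.
* **Swap** replaces $w,w'$ by $(q,d),(r,d')$. It is allowed if $w$ and $w'$ both exist and there is no blocker.

After either move, a white checker on $(r+1,s)$, or on $(r,j)$ with $j\le c$, slides to $(r,s)$. Call the results $\circ_{\rm stay}$ and $\circ_{\rm swap}$.

This is Vakil's table of nine cases followed by his clean-up phase. Indeed, by mid-sort the blockers are exactly the white checkers in the rectangle between $w$ and $w'$, and there are none if $d=c$ or $q=r+1$.

The list of happy squares shows that an allowed move gives a happy configuration for $\bullet'$. The result is again mid-sort, since no right checker is created or passes another.

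**Theorem 1 (Vakil).** *Let $\circ$ be mid-sort. On the closure of $X_{\circ\bullet}$ in $G\times(X_\bullet\cup X_{\bullet'})$, let $D$ be the Cartier divisor pulled back from $X_{\bullet'}$. Then*
$$[D]=\sum_{\circ'}[\overline X_{\circ'\bullet'}],$$
*where $\circ'$ runs over the results of the allowed moves.*

## 3. Reduction to one parameter

Let $e_1,\dots,e_n$ be the standard basis of $K^n$, with coordinates $\xi_1,\dots,\xi_n$. Define a flag $M(t)$ by
$$M_i(t)=M_i=\langle e_1,\dots,e_i\rangle\quad(i\ne r),\qquad M_r(t)=M_{r-1}+\langle e_r+te_{r+1}\rangle .$$
Let $F_j$ be spanned by those $e_i$ for which the checker of $\bullet'$ in row $i$ has column $\le j$. Then $(M(t),F)$ has position $\bullet'$ for $t=0$, and position $\bullet$ for every other $t\in\mathbb P^1$. Directly from the definitions,
$$F_j=\{\xi_1=\dots=\xi_{n-j}=0\}\ \ (j\ge c),\qquad F_{c-1}=F_c\cap\{\xi_{r+1}=0\},\tag{1}$$
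$$M_i\cap F_{c-1}=F_j\ \text{ for }(i,j)\in\bullet,\ j<c,\qquad M_r(0)\cap F_c=F_s.\tag{2}$$

Write $Y_\circ(t)=Y_\circ(M(t),F)$. Let $\mathcal Y\subset\mathbb A^1\times G$ be the closure of $\bigcup_{t\neq0}\{t\}\times Y_\circ(t)$, and let $\mathcal Y_0$ be its scheme-theoretic fibre over $0$.

**Proposition 2.** $[\mathcal Y_0]=\sum_{\circ'}[\overline Y_{\circ'}(0)]$, *summed over the allowed moves.*

*Proof that Proposition 2 implies Theorem 1.* Forgetting $M_r$ makes $X_\bullet\cup X_{\bullet'}$ a $\mathbb P^1$-bundle over a $GL_n$-orbit. The stabilizer scheme of a point of that orbit is open in a linear space of matrices, so the orbit map is smooth. By base change,
$$GL_n\times\mathbb A^1\times G\to G\times(X_\bullet\cup X_{\bullet'}),\qquad(\sigma,t,V)\mapsto(\sigma V,\sigma M(t),\sigma F)$$
is smooth, and it is surjective. Smooth pullback preserves closures and reducedness. Hence $D$ pulls back to $GL_n\times\mathcal Y_0$, and $\overline X_{\circ'\bullet'}$ pulls back to $GL_n\times\overline Y_{\circ'}(0)$. Pullback along a smooth surjection is injective on cycles. ∎

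### Frames

A *$\circ$-frame* for $(M,F)$ is a linearly independent family $(v_z)_{z\in\circ}$ with $v_z\in M_i\cap F_j$ for $z=(i,j)$. This makes sense even if $\circ$ is not happy. A frame *at time $t$* is one for $(M(t),F)$. By (2), sliding a checker to $(r,s)$ does not change the frames at time $0$.

**Lemma 3.** *If $\circ$ is happy for the position of $(M,F)$, then $\circ$-frames exist, and every point of $Y_\circ(M,F)$ is spanned by one. Moreover $\overline Y_\circ(M,F)$ is irreducible and is the closure of the set of spans of $\circ$-frames.*

*Proof.* Happiness of $z=(i,j)$ says that $M_i\cap F_j$ lies in neither $M_{i-1}$ nor $F_{j-1}$. So a general $v_z\in M_i\cap F_j$ lies in neither. Since the rows are distinct, such vectors are independent, and their span $V$ meets each $M_i$ in the span of those in rows $\le i$. The same holds for columns, so $V\in Y_\circ$.

Conversely, if $V\in Y_\circ$, a basis adapted to the filtrations $V\cap M_i$ and $V\cap F_j$ is a $\circ$-frame. The last assertion follows because the frames form an open subset of a vector space. ∎

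### The trivial cases

If $w$ does not exist, the $\circ$-frames do not depend on $t$.

If $w'$ does not exist, every white checker has column $j<s$ or $j\ge c$. The shear $e_r\mapsto e_r+te_{r+1}$ preserves these $F_j$ and carries $M(0)$ to $M(t)$. So it carries the frames at time $0$ onto those at time $t$.

In both cases $\mathcal Y$ is a trivial family with special fibre $\overline Y_{\circ_{\rm stay}}(0)$, as required. **In Sections 4–6 we assume that $w$ and $w'$ both exist.**

## 4. The key calculation

For a set $S$ of positive integers write $|S|_i=|S\cap[1,i]|$. Let $R$ and $C$ be the sets of rows and columns of the white checkers. Let $L\subset R$ be the set of rows of the left checkers, and put
$$I=L\cup(R\cap[1,r-1]).$$
Let $L'$ and $I'$ be obtained from $L$ and $I$ by replacing $q$ with $r$.

Let $H$ be a $k$-dimensional space with basis $(h_i)_{i\in R}$, and put $H_m=\langle h_i:i\le m\rangle$. For $S\subset R$ we have the Schubert variety
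$$\Omega_S=\{Q\in G(|S|,H):\dim Q\cap H_m\ge|S|_m\text{ for all }m\},\qquad\dim\Omega_S=\sum_{i\in S}|R|_i-\binom{|S|+1}2 .$$
Every $Q\in\Omega_I$ contains $H_{r-1}$, and $\Omega_{I'}=\{Q\in\Omega_I:h_r\in Q\}$. The codimension of $\Omega_{I'}$ in $\Omega_I$ is $|R|_q-|R|_r$, which is one plus the number of blockers.

Consider the following vector bundle over $\Omega_I$, and function on it:
$$P=\{(Q,a):Q\in\Omega_I,\ a\in Q^\perp\subset H^*\},\qquad f(Q,a)=a(h_r).$$
Let $P_{\rm stay}$ be the closure of $\{f=0,\ h_r\notin Q\}$, and let $P_{\rm swap}=\{h_r\in Q\}$.

**Lemma 4.** *Both loci are irreducible. The cycle $[\operatorname{div}f]$ equals $[P_{\rm stay}]$ if there is a blocker, and $[P_{\rm stay}]+[P_{\rm swap}]$ if there is none.*

*Proof.* Over $\Omega_I\setminus\Omega_{I'}$, the function $f$ is a nonzero linear form on each fibre. Its zero scheme there is a subbundle, hence reduced and irreducible. The remaining zeros form $P_{\rm swap}$, the restriction of $P$ to $\Omega_{I'}$. If there is a blocker, this has codimension at least $2$ and contributes nothing.

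Suppose there is no blocker. Use the chart in which $Q$ has a basis
$$u_i\in h_i+\langle h_j:j\in R\setminus I'\rangle\qquad(i\in I').$$
This chart meets $\Omega_{I'}$, and in it $Q\cap H_m\subset\langle u_i:i\le m\rangle$. The conditions defining $\Omega_I$ for $r\le m<q$ follow from the one for $m=r-1$. For all other $m$ we have $|I|_m=|I'|_m$, so the condition says that $u_i\in H_m$ for all $i\le m$. Thus $\Omega_I$ is the affine space given by $u_i\in H_i$ for $i\ne r$, and $u_r\in H_q$. In particular
$$u_r=h_r+xh_q,$$
where $x$ is a coordinate, and $\Omega_{I'}=\{x=0\}$.

The values $a(h_j)$, $j\in R\setminus I'$, are fibre coordinates on $P$. One of them is $y=a(h_q)$. The equation $a(u_r)=0$ gives
$$f=-xy .$$
So $f$ vanishes to order one along $P_{\rm swap}$. ∎

## 5. A model of the degeneration

Let $T$ be the reduced scheme of tuples consisting of $t\in\mathbb A^1$ and subspaces of $K^n$
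$$W_0\subset\dots\subset W_n=V,\qquad U=U_{c-1}\subset U_c\subset\dots\subset U_n=V,\qquad U\subset Q\subset V,$$
with $\dim W_i=|R|_i$, $\dim U_j=|C|_j$ and $\dim Q=|I|$, such that
$$\dim U\cap W_i\ge|L|_i,\qquad\dim Q\cap W_i\ge|I|_i,\tag{3}$$
$$W_i\subset M_i(t),\qquad U_j\subset F_j\ \ (j\ge c),\qquad Q\subset\{\xi_{r+1}=0\}.\tag{4}$$
Note that $U\subset F_{c-1}$ by (1), and $W_{r-1}\subset Q$ by (3). All the conditions are closed, so the map $\pi:T\to\mathbb A^1\times G$ recording $(t,V)$ is proper.

A $\circ$-frame at any time $t$ gives a point of $T$, by
$$W_i=\langle v_z:\operatorname{row}z\le i\rangle,\qquad U_j=\langle v_z:\operatorname{col}z\le j\rangle,\qquad Q=U+W_{r-1}.\tag{5}$$
In particular $T\neq\emptyset$. If there is no blocker, a $\circ_{\rm swap}$-frame at time $0$ gives a point of $T$ by the same formulas. Put
$$D_{\rm stay}=\overline{\{t=0,\ W_r\not\subset Q\}},\qquad D_{\rm swap}=\{t=0,\ W_r\subset Q\}.$$
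At time $0$, the $\circ$-frames give points of $D_{\rm stay}$, and the $\circ_{\rm swap}$-frames give points of $D_{\rm swap}$.

**Lemma 5.** *$T$ is irreducible, and $D_{\rm stay}$ and $D_{\rm swap}$ are irreducible or empty. On $T$, the cycle $[\operatorname{div}t]$ equals $[D_{\rm stay}]$ if there is a blocker, and $[D_{\rm stay}]+[D_{\rm swap}]$ if there is none.*

*Proof.* Let $\widetilde T\to T$ be the space of choices of an isomorphism $A:H\to V$ with $A(H_i)=W_i$ for all $i$. This is a Zariski-locally trivial bundle with irreducible fibre, so it suffices to prove the lemma on $\widetilde T$. Use $A$ to regard $Q$ and the $U_j$ as subspaces of $H$.

*The subspaces.* Let $B$ be the variety of tuples $(Q,U_{c-1},\dots,U_n)$ in $H$ with the inclusions and dimensions above, satisfying (3) with $W_i=H_i$. We claim that $B\to\Omega_I$ is locally trivial with irreducible fibre.

For $i\ge r-1$ we have $|I|_i-|L|_i=\dim Q/U$, so the condition on $U$ in (3) follows from the one on $Q$. The other conditions on $U$ involve only the fixed flag $H_0\subset\dots\subset H_{r-1}$, which lies in every $Q$. Trivialize $Q$ locally, compatibly with this flag. Then $U$ ranges over a fixed Schubert variety, and the $U_j/U$ form an arbitrary flag in $H/U$. This proves the claim.

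*The matrix.* Let $a_\ell=\xi_\ell\circ A\in H^*$ be the rows of $A$. By (1), the conditions (4), apart from $W_r\subset M_r(t)$, say exactly that
$$a_\ell\in(H_{\ell-1}+U_{n-\ell})^\perp\ \ (\ell\le p),\qquad a_{r+1}\in Q^\perp,\qquad a_\ell\in H_{\ell-1}^\perp\ \ (\ell>p,\ \ell\ne r+1).\tag{6}$$
The omitted condition then says
$$a_{r+1}(h_r)=t\,a_r(h_r).\tag{7}$$

At every point of $\widetilde T$ the sums in (6) are direct, because $A$ is injective and $M_{\ell-1}\cap F_{n-\ell}=0$ for $\ell\le p$. Over the open subset of $B$ where they are direct, (6) defines a vector bundle $E$. Therefore $\widetilde T$ is the open subset, where $A$ is injective, of the hypersurface (7) in $\mathbb A^1\times E$.

*The hypersurface.* Write (7) as $f=tg$. Since $r>p$, the row $a_r$ ranges freely over $H_{r-1}^\perp$. So $E=E'\times\mathbb A^1$, where $g$ is the coordinate on $\mathbb A^1$ and $f$ is a nonzero function on the irreducible variety $E'$.

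If $\mathcal O$ is a domain and $0\ne f\in\mathcal O$, then $\mathcal O[g,t]/(tg-f)$ is spanned over $\mathcal O$ by the powers of $g$ and the powers of $t$. It therefore embeds in $\mathcal O[g^{\pm1}]$ by $t\mapsto f/g$. Hence the hypersurface is reduced and irreducible, and so is $\widetilde T$.

The subscheme $t=0$ of the hypersurface is the subscheme $f=0$ of $E$. The function $f$ is pulled back from the function of Lemma 4 along the map $E\to P$ recording $(Q,a_{r+1})$. Locally, this map is the projection from an open subset of a product with an irreducible variety, and its nonempty fibres are irreducible. So each prime divisor of $P$ pulls back to a prime divisor with multiplicity one, or to the empty set. Now apply Lemma 4. ∎

**Lemma 6.** *General points of $T$ and of $D_{\rm stay}$ come from $\circ$-frames by (5). If there is no blocker, general points of $D_{\rm swap}$ come from $\circ_{\rm swap}$-frames.*

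*Proof.* By the preceding proof, $\widetilde T$ dominates $B$. So does the preimage of $D_{\rm stay}$, if it is nonempty.

At a general point of $B$ we have $\dim U\cap H_i=|L|_i$ for all $i$, since this condition is open and holds for $U=\langle h_i:i\in L\rangle$. Counting dimensions then gives $Q=U+H_{r-1}$. Also, the flag $U_j/U$ is in general opposite to the image of the flag $H_i$ in $H/U$.

Choose a basis of $H$ adapted to both the $H_i$ and the $U_j$. Give each basis vector the first row $i$ and first column $j\ge c-1$ for which it lies in $H_i$ and $U_j$. The vectors in $U$ occupy the rows $L$. The others occupy the rows $R\setminus L$ and the columns $C\cap[c,n]$, matched in reverse order. By mid-sort, these are the squares of the right checkers. By (4), and (2) for the left checkers, $A$ maps this basis to a $\circ$-frame. That frame gives our point by (5).

For $D_{\rm swap}$, use the irreducible part of $B$ lying over $\Omega_{I'}$. There $\dim U\cap H_i\ge|L'|_i$ for all $i$, since $|I'|_i-|L'|_i=\dim Q/U$ for $i\ge r-1$. The same argument now applies with $L'$ in place of $L$. ∎

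## 6. Proof of Proposition 2

By Lemmas 3, 5 and 6, $\pi(T)=\mathcal Y$. Let $O\subset\mathcal Y$ be the locus where
$$\dim V\cap M_i(t)=|R|_i,\qquad\dim V\cap F_j=|C|_j\ \ (j\ge c-1),\qquad\dim V\cap M_{r-1}\cap F_{c-1}=|L|_{r-1}.$$
The inequalities $\ge$ hold on all of $\pi(T)$, so $O$ is open. Over $O$, the map $\pi$ is an isomorphism, with inverse
$$W_i=V\cap M_i(t),\qquad U_j=V\cap F_j,\qquad Q=U+W_{r-1}.$$
Since $O$ contains $Y_\circ(t)$ for $t\ne0$, the map $T\to\mathcal Y$ is birational. Hence
$$[\mathcal Y_0]=\pi_*[\operatorname{div}t].$$
It remains to push forward the terms in Lemma 5.

**The swap term.** It is present exactly when swap is allowed. By Lemmas 3 and 6, $\pi(D_{\rm swap})=\overline Y_{\circ_{\rm swap}}(0)$. Since $Y_{\circ_{\rm swap}}(0)\subset O$, the map has degree one.

**The stay term, when stay is allowed.** Here $d>c$ and $q>r+1$. No checker slides, so $\circ_{\rm stay}=\circ$. The same argument shows that $D_{\rm stay}$ maps onto $\overline Y_{\circ_{\rm stay}}(0)$ with degree one.

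**The stay term, when stay is not allowed.** We show that $\pi_*[D_{\rm stay}]=0$. We may assume $D_{\rm stay}\neq\emptyset$. Its general point comes from a $\circ$-frame at time $0$. There are two cases, and both use (2).

* If $d=c$, then $v_w\in F_s\subset M_q\cap F_{d'}$. Replace $v_{w'}$ by $v_{w'}+\lambda v_w$. As $\lambda\in K$ varies, this moves $U$.
* If $q=r+1$, then $v_{w'}\in F_s\subset M_r(0)\cap F_d$. Replace $v_w$ by $v_w+\lambda v_{w'}$. As $\lambda\in K$ varies, this moves $W_r$.

In each case we obtain $\circ$-frames with the same span, giving infinitely many points of $D_{\rm stay}$. So the general fibre of $\pi|_{D_{\rm stay}}$ is infinite, and the pushforward is zero.

This proves Proposition 2, and with it Theorem 1. ∎

## 7. The Littlewood–Richardson rule

For completeness we deduce the counting rule. For a $k$-subset $\alpha=\{\alpha_1<\dots<\alpha_k\}$ of $\{1,\dots,n\}$, let
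$$\Omega_\alpha(M)=\{V\in G:\dim V\cap M_i\ge|\alpha|_i\text{ for all }i\}.$$
Let $\circ_{\alpha\beta}$ consist of the squares $(\alpha_i,\beta_{k+1-i})$. A *checker game* is a sequence of allowed moves, one for each black move, starting from $\circ_{\alpha\beta}$. There are no games if $\circ_{\alpha\beta}$ is not happy. A game ends with the white checkers on diagonal squares $(i,i)$, $i\in\gamma$, and $\gamma$ is its *output*.

**Corollary 7 (Vakil).** *In the Chow ring of $G$, the coefficient of $[\Omega_\gamma]$ in $[\Omega_\alpha][\Omega_\beta]$ is the number of checker games from $\circ_{\alpha\beta}$ with output $\gamma$.*

*Proof.* Take the opposite flags $M_i=\langle e_1,\dots,e_i\rangle$ and $F_j=\langle e_{n-j+1},\dots,e_n\rangle$. A plane $V$ lies in $\Omega_\alpha(M)\cap\Omega_\beta(F)$ exactly when it has flags $W_i\subset M_i$ and $U_j\subset F_j$ of dimensions $|\alpha|_i$ and $|\beta|_j$.

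Choose $A$ as in Lemma 5, with $R=\alpha$. The conditions become $a_\ell\in(H_{\ell-1}\oplus U_{n-\ell})^\perp$ for all $\ell$. So these data form an open subset of a vector bundle over an open subset of the flag variety of $H$. If this space is nonempty, it is irreducible, and the two flags in $H$ are opposite at its general point. There $V$ is spanned by a $\circ_{\alpha\beta}$-frame. Conversely, every such frame spans a point of the intersection.

An unhappy square has $M_i\cap F_j=0$. Thus the intersection is empty if $\circ_{\alpha\beta}$ is not happy, and otherwise it equals $\overline Y_{\circ_{\alpha\beta}}$ by Lemma 3. It is transverse along $Y_{\circ_{\alpha\beta}}$: this set lies in both open Schubert cells, which are orbits of Borel subgroups whose Lie algebras span $\mathfrak{gl}_n$. Hence $[\Omega_\alpha][\Omega_\beta]=[\overline Y_{\circ_{\alpha\beta}}]$ in the happy case.

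At each step, scaling $e_{r+1}$ trivializes $\mathcal Y$ over $t\neq0$. So $[\overline Y_\circ(1)]$ is rationally equivalent to $[\mathcal Y_0]$, which is given by Proposition 2. These classes depend only on the checkers, since $GL_n$ acts trivially on the Chow ring. After the last step $M=F$, and the variety attached to output $\gamma$ is $\Omega_\gamma(F)$. ∎
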